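\documentclass[a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\erfc}{erfc}

\begin{document}
\title{A short proof of the large gap asymptotics on annuli \\ in the random normal matrix model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the Mittag-Leffler ensemble with $n$ points, Charlier showed that the probability of finding finitely many centered annuli empty is
\[
\exp\Big(C_1n^2+C_2n\log n+C_3n+C_4\sqrt n+C_5\log n+C_6+\mathcal F_n+\bigO(n^{-1/12})\Big),
\]
with explicit constants and with an oscillatory term $\mathcal F_n$ built from the Jacobi theta function. We give a short and elementary proof of this result, including the cases where the hole region contains a disk or an unbounded annulus. The proof also reduces the error to $\bigO(n^{-1/2})$, as Charlier expected. Its main ingredient is a two-term expansion of the incomplete gamma function whose remainder is integrable across both the transition regime and the large deviation regime, so that these regimes need not be matched.
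\end{abstract}

\section{Introduction and statement of results}

Fix $b>0$ and $\alpha>-1$, and let $\zeta_1,\ldots,\zeta_n\in\mathbb C$ be random points with joint density
\begin{equation}\label{density}
\frac{1}{n!Z_n}\prod_{1\le j<k\le n}|\zeta_k-\zeta_j|^2\prod_{j=1}^n|\zeta_j|^{2\alpha}e^{-n|\zeta_j|^{2b}}.
\end{equation}
This is the Mittag-Leffler ensemble of random normal matrix theory, and $(b,\alpha)=(1,0)$ gives the complex Ginibre ensemble. For large $n$ the points fill the disk $|\zeta|\le b^{-\frac1{2b}}$. Given fixed radii $0\le r_1<\cdots<r_{2g}\le+\infty$, we study
\[
\mathcal P_n=\mathcal P_n(r_1,\ldots,r_{2g}):=\mathbb P\Big(|\zeta_j|\notin\bigcup_{k=1}^g[r_{2k-1},r_{2k}]\ \text{ for all } j\Big).
\]

In the Ginibre case, Forrester \cite{Forrester} found four terms of $\log\mathcal P_n$ for a disk, and Cunden, Mezzadri and Vivo \cite{CMV} found three terms for an unbounded annulus. The leading term for many other holes was obtained in \cite{AR,Adhikari}. Charlier \cite{Charlier} then proved, for all $b$, $\alpha$ and $g$, that $\log \mathcal P_n$ equals an explicit expression
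\begin{equation}\label{form}
C_1n^2+C_2n\log n+C_3n+C_4\sqrt n+C_5\log n+C_6+\mathcal F_n
\end{equation}
up to an error $\bigO(n^{-1/12})$. He expected that this error could be lowered to $\bigO(n^{-1/2})$.

Later work has extended the result to other models. Byun and Park \cite{BP} treated spherical ensembles. Allard, Forrester, Lahiry and Shen \cite{AFLS} and Shen and Forrester \cite{SF} considered general radial potentials with one and two hard walls, with error $o(1)$. Noda \cite{Noda} obtained the expansion for a disk, an annulus or an unbounded annulus with error $\bigO(n^{-1/12}(\log n)^3)$, for a class of smooth radial potentials which contains $|\zeta|^{2b}$ only when $b=1$. For a disk in the Ginibre ensemble, Moreillon \cite{Moreillon} showed that the error $\bigO(n^{-1/12})$ is locally uniform in the radius.

The purpose of this paper is to give a short proof of the four theorems of \cite{Charlier}. The proof yields the error $\bigO(n^{-1/2})$, which to our knowledge is new.

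The statements involve the theta function $\theta(v|\tau)=\sum_{m\in\mathbb Z}e^{2\pi imv+\pi im^2\tau}$ and two numerical constants,
\begin{align*}
\mathcal I_1&=\int_{-\infty}^0\log\Big(\frac{\erfc y}{2}\Big)dy+\int_0^{\infty}\Big[\log\Big(\frac{\erfc y}{2}\Big)+y^2+\log(2\sqrt\pi\,y)\Big]dy,\\
\mathcal I_2&=\int_{-\infty}^0\kappa(y)\,dy+\int_0^\infty\Big[\kappa(y)+\frac{11}{3}y^3+\frac y2+2y\log(2\sqrt\pi\,y)\Big]dy,
\end{align*}
where
\[
\erfc y=\frac2{\sqrt\pi}\int_y^\infty e^{-s^2}ds,\qquad
\kappa(y)=2y\log\Big(\frac{\erfc y}{2}\Big)+\frac{e^{-y^2}(1-5y^2)}{3\sqrt\pi\,\erfc y}.
\]

\begin{theorem}[$g$ annuli in the bulk]\label{thm1}
Let $g\ge1$ and $0<r_1<\cdots<r_{2g}<b^{-\frac1{2b}}$. As $n\to+\infty$,
\[
\log\mathcal P_n=\sum_{k=1}^g\mathcal A_n(r_{2k-1},r_{2k})+\bigO(n^{-1/2}).
\]
Here, with the notation
\[
u_i=br_i^{2b},\quad \delta=\log\frac{r_2}{r_1},\quad t=\frac{u_2-u_1}{2b\delta}\in(u_1,u_2),\quad p=t-u_1,\quad q=u_2-t,\quad \omega=\log\frac qp,
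\]
the function $\mathcal A_n(r_1,r_2)$ is the expression \eqref{form} with
\begin{align*}
C_1&=\frac{(u_2-u_1)^2}{4b^2\delta}-\frac{u_2^2-u_1^2}{4b},\qquad C_2=-\frac{u_2-u_1}{2},\\
C_3&=(u_2-u_1)\Big(\frac12+\log\frac b{\sqrt{2\pi}}\Big)+b(u_2\log r_2-u_1\log r_1)-p\log p-q\log q,\\
C_4&=\sqrt2\,b\,\mathcal I_1\,(r_1^b+r_2^b),\qquad C_5=0,\\
C_6&=\frac12\log\frac\pi\delta+\frac{1-2b^2}{12}\delta+\frac{bu_1}{p}+\frac{bu_2}{q}+\frac{\omega^2}{4\delta}-\sum_{m=1}^\infty\log(1-e^{-2m\delta}),\\
\mathcal F_n&=\log\theta\Big(tn+\frac12-\alpha+\frac{\omega}{2\delta}\,\Big|\,\frac{\pi i}{\delta}\Big).
\end{align*}
\end{theorem}

\begin{theorem}[$g-1$ annuli in the bulk and an unbounded annulus]\label{thm2}
Let $g\ge1$ and $0<r_1<\cdots<r_{2g-1}<b^{-\frac1{2b}}$, $r_{2g}=+\infty$. As $n\to+\infty$,
\[
\log\mathcal P_n=\sum_{k=1}^{g-1}\mathcal A_n(r_{2k-1},r_{2k})+\mathcal U_n(r_{2g-1})+\bigO(n^{-1/2}).
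\]
Here, with $u=br^{2b}$, the function $\mathcal U_n(r)$ is the expression \eqref{form} with $\mathcal F_n=0$ and
\begin{align*}
C_1&=\frac{u^2-4u+3+2\log u}{4b},\qquad C_2=\frac{u-1}{2},\\
C_3&=(1-u)\Big(\frac{b+2\alpha+1}{2b}-\log(1-u)\Big)-u\log\frac{br^b}{\sqrt{2\pi}}+\frac{1+2\alpha}{2b}\log u+\frac12\log\frac b{2\pi},\\
C_4&=\sqrt2\,b\,\mathcal I_1\,r^b,\qquad C_5=-\frac{1+2\alpha}{4},\\
C_6&=-\frac{1+2\alpha}{2}\log\big(\sqrt{2\pi}(1-u)\big)+\frac{bu}{1-u}+b+2b\,\mathcal I_2\\
&\quad+\frac{b^2+6b\alpha+6\alpha^2+6\alpha+3b+1}{12b}\log b+\frac{b^2+6\alpha^2+6\alpha+1}{6}\log r.
\end{align*}
\end{theorem}

A hole at the origin brings in one more constant. Put
\[
\mu=\frac{b-2\alpha-1}{2b},\qquad \nu_0=\frac{1-3b+b^2+6\alpha-6b\alpha+6\alpha^2}{12b},
\]
and let $\mathcal G(b,\alpha)$ be the number for which, as $N\to+\infty$,
\begin{multline}\label{defG}
\sum_{j=1}^N\log\Gamma\Big(\frac{j+\alpha}{b}\Big)=\frac{N^2}{2b}\Big(\log\frac Nb-\frac32\Big)-\mu N\Big(\log\frac Nb-1\Big)\\
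+\frac N2\log(2\pi)+\nu_0\log N+\mathcal G(b,\alpha)+o(1).
\end{multline}
Its existence is checked in Section \ref{sec5}.

\begin{theorem}[$g-1$ annuli in the bulk and a disk]\label{thm3}
Let $g\ge1$ and $0=r_1<r_2<\cdots<r_{2g}<b^{-\frac1{2b}}$. As $n\to+\infty$,
\[
\log\mathcal P_n=\mathcal D_n(r_2)+\sum_{k=2}^{g}\mathcal A_n(r_{2k-1},r_{2k})+\bigO(n^{-1/2}).
\]
Here $\mathcal D_n(r)$ is the expression \eqref{form} with $\mathcal F_n=0$ and
\begin{align*}
C_1&=-\frac{br^{4b}}4,\qquad C_2=-\frac{br^{2b}}2,\qquad C_3=r^{2b}\Big(\alpha+\frac{b+1}2-b\log(r^b\sqrt{2\pi})\Big),\\
C_4&=\sqrt2\,b\,\mathcal I_1\,r^b,\qquad C_5=\frac{1+2\alpha}{4}-\nu_0=-\frac{1-6b+b^2+6\alpha+6\alpha^2-12\alpha b}{12b},\\
C_6&=\frac{1+2\alpha}{4}\log(2\pi)+2bC_5\log r-\nu_0\log b-\mathcal G(b,\alpha)-2b\,\mathcal I_2.
\end{align*}
\end{theorem}

\begin{theorem}[$g-2$ annuli in the bulk, a disk and an unbounded annulus]\label{thm4}
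Let $g\ge2$ and $0=r_1<r_2<\cdots<r_{2g-1}<b^{-\frac1{2b}}$, $r_{2g}=+\infty$. As $n\to+\infty$,
\[
\log\mathcal P_n=\mathcal D_n(r_2)+\sum_{k=2}^{g-1}\mathcal A_n(r_{2k-1},r_{2k})+\mathcal U_n(r_{2g-1})+\bigO(n^{-1/2}).
\]
\end{theorem}

\begin{remark}
With $\bigO(n^{-1/12})$ in place of $\bigO(n^{-1/2})$, these are Theorems 1.1, 1.4, 1.7 and 1.9 of \cite{Charlier}. The coefficients are the same; we have grouped them by hole.
\end{remark}

\paragraph{Method of proof.}
As in \cite{Forrester,Charlier}, we start from the expression of $\log\mathcal P_n$ as a sum of $n$ logarithms of combinations of incomplete gamma functions. In \cite{Charlier} this sum is cut into $4g+2$ ranges, and the range attached to each boundary circle is cut again at an intermediate scale governed by a parameter $M=n^{1/12}$. The pieces are expanded separately, starting from Temme's uniform asymptotics \cite{Temme}, and the many terms that depend on the cuts are then shown to cancel.

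We avoid this matching. An elementary inequality first reduces the problem to a single hole (Lemma \ref{decouple}). Next, on the side where the incomplete gamma function is small, we write it as an explicit factor times a Laplace integral in the variable $x=|a-z|/\sqrt z$. One application of Taylor's formula expands the logarithm of this integral with remainder $\bigO(z^{-1}(1+x)^{-4})$ for \emph{all} $x\ge0$ (Lemma \ref{expansion}). Finally, we apply the Euler--Maclaurin formula to the exact summand, before expanding it. This is possible because its derivatives are cumulants and are easy to bound (Lemma \ref{derivatives}). The outcome is a single formula for the contribution of a boundary circle (Proposition \ref{wall}), and all four theorems follow from it.

Several ingredients are borrowed. Expansions of the incomplete gamma function in the variable $(z-a)/\sqrt z$ are due to Paris \cite{Paris}, and Lemma \ref{expansion}(i) is a two-term version of his. We prove it directly because we need the decay of the remainder in $x$. The Euler--Maclaurin formula is a standard tool for radial potentials \cite{BKS,AFLS}, and the lowest indices are treated separately in \cite{BKS}, as they are in Section \ref{sec5}. Our derivation of the theta function follows \cite{Charlier}, where the use of the Jacobi triple product is credited to O.~Lisovyy. No result of these papers is assumed below.

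\section{Preliminaries}

Let $X_a$ be a random variable with density $s^{a-1}e^{-s}/\Gamma(a)$ on $(0,\infty)$, and put
\[
a_j=\frac{j+\alpha}{b},\qquad z_i=nr_i^{2b}.
\]
For a weight $\mathsf w$ on $\mathbb C$, Andr\'eief's identity shows that the integral of $\prod_{j<k}|\zeta_k-\zeta_j|^2\prod_j\mathsf w(\zeta_j)$ equals $n!\det\big(\int\zeta^{j-1}\bar\zeta^{k-1}\mathsf w(\zeta)\,d^2\zeta\big)_{j,k=1}^n$. The matrix is diagonal if $\mathsf w$ is radial. Applying this to the weight in \eqref{density}, with and without the holes, and substituting $s=n|\zeta|^{2b}$, we obtain the classical formula (compare \cite{Kostlan})
\begin{equation}\label{product}
\mathcal P_n=\prod_{j=1}^n\mathbb P\Big(X_{a_j}\notin\bigcup_{k=1}^g[z_{2k-1},z_{2k}]\Big).
\end{equation}

The letters $c,C$ denote positive constants that may change from line to line. With $\psi=\Gamma'/\Gamma$, we use Stirling's formula \cite[\S5.11, \S5.15]{NIST} in the form
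\begin{equation}\label{stirling}
\begin{gathered}
\log\Gamma(a)=\Big(a-\frac12\Big)\log a-a+\frac12\log(2\pi)+\frac1{12a}+\bigO(a^{-3}),\\
\psi(a)=\log a+\bigO(a^{-1}),\qquad\psi^{(k)}(a)=\bigO(a^{-k})\quad(k=1,2,3),\qquad a\ge1.
\end{gathered}
\end{equation}
We also need the Euler--Maclaurin formula with shifted endpoints. Define
\[
\beta(A,N)=bA-\alpha-N-\frac12,\qquad E_\beta f=-\beta f+\frac{\beta^2-\frac1{12}}{2b}f'.
\]

\begin{lemma}\label{EM}
Let $N<N'$ be integers, let $A,A'\in\mathbb R$, and put $\beta=\beta(A,N)$, $\beta'=\beta(A',N')$. If $f$ is $C^3$ on an interval $J$ containing $A$, $A'$, $a_{N+1/2}$ and $a_{N'+1/2}$, then
\[
\sum_{j=N+1}^{N'}f(a_j)=b\int_A^{A'}f(a)\,da+E_{\beta'}f(A')-E_\beta f(A)+\bigO\Big(\sup_J|f''|+\int_J|f'''|\Big).
\]
The implied constant depends only on $b$ and on a bound for $|\beta|+|\beta'|$.
\end{lemma}
\begin{proof}
For $\beta=\beta'=0$ this is the midpoint Euler--Maclaurin formula. Its remainder is $\frac1{6b^2}\int_A^{A'}B_3(\{ba-\alpha\})f'''(a)\,da$, where $B_3$ is the third Bernoulli polynomial and $\{\cdot\}$ is the fractional part. In general $a_{N+1/2}=A-\beta/b$, and Taylor's formula gives
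\[
b\int_A^{A-\beta/b}f(a)\,da-\frac{f'(A-\beta/b)}{24b}=E_\beta f(A)+\bigO\big(\sup_J|f''|\big).
\]
The same holds at $A'$.
\end{proof}

The rest of this section concerns the normalized incomplete gamma functions
\[
T_+(a,z)=\mathbb P(X_a<z),\qquad T_-(a,z)=\mathbb P(X_a>z),\qquad a,z>0.
\]
We treat them together as $T_\sigma$, $\sigma=\pm1$. Let $H(\lambda)=\lambda\log\lambda-\lambda+1$, which is positive for $\lambda\ne1$.

\begin{lemma}\label{tail}
If $\sigma(a-z)\ge0$ and $y$ lies between $z$ and $a$, then $T_\sigma(a,z)\le e^{-zH(y/z)}\,T_\sigma(a,y)$. In particular, $T_\sigma(a,z)\le e^{-zH(a/z)}$.
\end{lemma}
\begin{proof}
We have
\begin{equation}\label{scaled}
T_\sigma(a,z)=\frac{z^ae^{-z}}{\Gamma(a)}\int_{\{v>0:\ \sigma(1-v)>0\}}v^{a-1}e^{z(1-v)}dv.
\end{equation}
The integral does not decrease when $z$ is replaced by $y$. Hence $T_\sigma(a,z)/T_\sigma(a,y)\le(z/y)^ae^{y-z}\le(z/y)^ye^{y-z}=e^{-zH(y/z)}$.
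\end{proof}

For the finer estimates we use the notation
\begin{equation}\label{variables}
\eps=\frac\sigma{\sqrt z},\qquad a=z+\sigma x\sqrt z=z(1+\eps x),\qquad f(a)=\log T_\sigma(a,z).
\end{equation}
The substitution $v=e^{-\eps s}$ in \eqref{scaled} gives
\begin{equation}\label{laplace}
T_\sigma(a,z)=w(a)M_\eps(x),\qquad w(a)=\frac{z^{a-1/2}e^{-z}}{\Gamma(a)},\qquad M_\eps(x)=\int_0^\infty e^{-xs-V_\eps(s)}ds,
\end{equation}
where
\[
V_\eps(s)=\frac{e^{-\eps s}-1+\eps s}{\eps^2}=\int_0^s(s-v)e^{-\eps v}dv.
\]
By \eqref{stirling},
\begin{equation}\label{logw}
\log w(a)=-zH\Big(\frac az\Big)+\frac12\log\frac az-\frac12\log(2\pi)-\frac1{12a}+\bigO(a^{-3}),\qquad a\ge1.
\end{equation}
Let $\varphi(x)=e^{-x^2/2}/\sqrt{2\pi}$, and define
\begin{align*}
L(x)&=\log\int_x^\infty\varphi(s)\,ds, & L_1(x)&=-\frac{2+x^2}{6}L'(x),\\
h(x)&=L(x)-\log\varphi(x), & h_1(x)&=L_1(x)-\frac{x^3+3x}{6}.
\end{align*}
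These functions are related to the integrals $m_k(x)=\int_0^\infty s^ke^{-xs-s^2/2}ds$. Indeed, $m_0=e^h=-1/L'$ is the Mills ratio. Integration by parts gives $m_1=1-xm_0$ and $m_{k+1}=km_{k-1}-xm_k$ for $k\geq 1$, so that
\begin{equation}\label{m3}
m_3=2+x^2-(x^3+3x)m_0,\qquad h_1=\frac{m_3}{6m_0}.
\end{equation}
Expanding $e^{-s^2/2}$ under the integral, we get $m_0=x^{-1}-x^{-3}+\bigO(x^{-5})$ and $m_3=\bigO(x^{-4})$. Therefore
\begin{equation}\label{hinfty}
h(x)=-\log x-x^{-2}+\bigO(x^{-4}),\qquad h_1(x)=\bigO(x^{-3}),\qquad x\ge1.
\end{equation}

\begin{lemma}\label{expansion}
For all sufficiently large $z$, the following hold with absolute implied constants.
\begin{enumerate}
\item[(i)] If $x\ge0$, then $\log M_\eps(x)=h(x)+\eps h_1(x)+\bigO\big(\eps^2(1+x)^{-4}\big)$.
\item[(ii)] If $-\frac12\sqrt z\le x\le0$, then $f(a)=L(x)+\eps L_1(x)+\bigO\big(\eps^2e^{-x^2/4}\big)$.
\end{enumerate}
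\end{lemma}
\begin{proof}
(i) For $|\eps|\le\frac14$, the integral formula for $V_\eps$ gives $V_\eps(s)\ge V_1(s)\ge s-1$ and $|\partial_\eps^kV_\eps(s)|\le s^{k+2}e^{s/4}$. Hence
\[
\big|\partial_\eps^2e^{-V_\eps(s)}\big|\le(s^4+s^6)e^{1-s/2}\le Cs^4e^{-s/4}.
\]
Taylor's formula in $\eps$ now gives $e^{-V_\eps(s)}=e^{-s^2/2}(1+\eps s^3/6)+\bigO(\eps^2s^4e^{-s/4})$ for all $s\geq 0$. Integrating against $e^{-xs}$, we find
\begin{equation}\label{Mexp}
M_\eps(x)=m_0(x)+\frac\eps6m_3(x)+\bigO\big(\eps^2(1+x)^{-5}\big).
\end{equation}
Since $m_0(x)\ge c/(1+x)$ and $m_3/(6m_0)=h_1=\bigO((1+x)^{-3})$, taking logarithms proves (i).

(ii) Suppose first that $0\le x\le\frac12\sqrt z$. For $|v|\le\frac12$ we have $H(1+v)=\frac{v^2}2-\frac{v^3}6+\bigO(v^4)$ and $H(1+v)\ge\frac{v^2}3$. Thus \eqref{logw} shows that $w(a)=\bigO(e^{-x^2/3})$ and that
\[
w(a)=\varphi(x)e^Y,\qquad Y=\frac\eps6(x^3+3x)+\bigO\big(\eps^2(1+x^4)\big).
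\]
As $|w-\varphi\cdot(1+Y)|\le Y^2\max(w,\varphi)$, it follows that $w=\varphi\cdot\big(1+\frac\eps6(x^3+3x)\big)+\bigO(\eps^2e^{-x^2/4})$. We multiply by \eqref{Mexp} and use \eqref{m3} to get
\[
T_\sigma(a,z)=\int_x^\infty\varphi(s)\,ds+\frac\eps6(2+x^2)\varphi(x)+\bigO\big(\eps^2e^{-x^2/4}\big).
\]
Now $T_\sigma=1-T_{-\sigma}$, and changing the sign of $\sigma$ changes the signs of $\eps$ and $x$. So the last formula also holds for $-\frac12\sqrt z\le x\le0$. In this range its first term is at least $\frac12$, and (ii) follows on taking logarithms.
\end{proof}

Combining part (i) with \eqref{laplace} and \eqref{hinfty}, we obtain in particular
\begin{equation}\label{far}
T_\sigma(a,z)=\frac{z^ae^{-z}}{\Gamma(a)\,|a-z|}\big(1+\bigO(z^{-1})\big),\qquad\text{uniformly for } a>0,\ \sigma(a-z)\ge cz.
\end{equation}

\begin{lemma}\label{derivatives}
Put $\chi=\log z$ if $x\ge0$, and $\chi=\psi(a)$ if $x<0$. As $z\to+\infty$, uniformly for $a>0$ with $x\ge-\frac12\sqrt z$,
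\[
f'(a)=\chi-\psi(a)+\bigO(z^{-1/2}),\quad f''(a)=-\psi'(a)+\bigO(z^{-1}),\quad f'''(a)=-\psi''(a)+\bigO(z^{-3/2}).
\]
\end{lemma}
\begin{proof}
Let $U$ have the law of $\log X_a$ conditioned on $\sigma(z-X_a)>0$. Since
\[
f(a)+\log\Gamma(a)=\log\int_{\{v:\ \sigma(z-e^v)>0\}}e^{av-e^v}dv,
\]
the first three derivatives of $f+\log\Gamma$ are the mean, the variance and the third central moment of $U$. It therefore suffices to show that $\mathbb E(U-\chi)^4=\bigO(z^{-2})$.

If $x\ge0$, then $(\log z-U)/\eps$ has the density $e^{-xs-V_\eps(s)}/M_\eps(x)\le C(1+x)e^{-(1+x)s}$ on $s>0$, so its fourth moment is bounded. If $x<0$, the conditioning event has probability at least $\frac13$ by Lemma \ref{expansion}(ii), and $a\ge z/2$. The cumulants of $\log X_a$ are $\psi(a),\psi'(a),\ldots$, so
\[
\mathbb E(U-\chi)^4\le3\,\mathbb E\big(\log X_a-\psi(a)\big)^4=3\big(\psi'''(a)+3\psi'(a)^2\big)=\bigO(z^{-2}).\qedhere
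\]
\end{proof}

\section{Proof of Theorem \ref{thm1}: the case $r_1>0$ and $r_{2g}<b^{-\frac1{2b}}$}

The first two results of this section will be used for all four theorems. We begin by separating the holes.

\begin{lemma}\label{decouple}
For any fixed $0\le r_1<\cdots<r_{2g}\le+\infty$,
\[
\log\mathcal P_n(r_1,\ldots,r_{2g})=\sum_{k=1}^g\log\mathcal P_n(r_{2k-1},r_{2k})+\bigO(e^{-cn}).
\]
\end{lemma}
\begin{proof}
Let $g\ge2$ and $a>0$. Let $P$ be the probability that $X_a$ lies in $[z_1,z_2]$, and $P'$ the probability that it lies in $\bigcup_{k\ge2}[z_{2k-1},z_{2k}]$. Then $P\le T_+(a,z_2)$ and $P'\le T_-(a,z_3)$, so
\[
0\le1-\frac{1-P-P'}{(1-P)(1-P')}=\frac{P}{1-P}\cdot\frac{P'}{1-P'}\le\frac{T_+(a,z_2)}{T_+(a,z_3)}\cdot\frac{T_-(a,z_3)}{T_-(a,z_2)}.
\]
Both fractions on the right are at most $1$. Let $y=(z_2+z_3)/2$. If $a\ge y$, the first is at most $T_+(a,z_2)/T_+(a,y)\le e^{-cn}$ by Lemma \ref{tail}. If $a\le y$, the second is at most $T_-(a,z_3)/T_-(a,y)\le e^{-cn}$. These bounds are uniform in $a$, so the claim follows from \eqref{product} by induction on $g$.
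\end{proof}

Next we compute the contribution of one boundary circle. Define
\[
\widehat H(\lambda)=\int_1^\lambda H(v)\,dv=\frac{\lambda^2}2\Big(\log\lambda-\frac32\Big)+\lambda-\frac14,\qquad
\nu(\beta)=\frac b{12}+\frac\beta2+\frac{\beta^2-\frac1{12}}{2b},
\]
and, with $D=\log\big(|\lambda-1|\sqrt{2\pi z}\big)$,
\begin{multline}\label{defW}
W(z,\lambda,\beta)=-bz^2\widehat H(\lambda)+\Big(\frac b2+\beta\Big)zH(\lambda)+bz(\lambda-1)(1-D)\\
+\beta D+\frac b{\lambda-1}-\nu(\beta)\log\lambda.
\end{multline}

\begin{proposition}\label{wall}
Fix $r\in(0,b^{-\frac1{2b}})$, $\sigma=\pm1$ and $\eta>0$, and let $z=nr^{2b}$. For $1\le N\le n$, put
\[
S_+(z,N)=\sum_{j=1}^N\log T_+(a_j,z),\qquad S_-(z,N)=\sum_{j=N+1}^n\log T_-(a_j,z).
\]
Suppose that $\lambda$ and $\beta=\beta(\lambda z,N)$ satisfy $\sigma(\lambda-1)\ge\eta$, $\eta n^{-1/2}\le\lambda\le\eta^{-1}$ and $|\beta|\le\eta^{-1}$. Then, uniformly as $n\to+\infty$,
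\[
S_\sigma(z,N)=b\,\mathcal I_1\sqrt{2z}+\sigma\big(W(z,\lambda,\beta)+b+2b\,\mathcal I_2\big)+\bigO(n^{-1/2}).
\]
\end{proposition}
\begin{proof}
We use the notation \eqref{variables}. Let $A=\lambda z$ and $B=(1-\frac\sigma3)z$. These points correspond to $x=x_*:=|\lambda-1|\sqrt z$ and $x=-\frac13\sqrt z$, respectively.

\smallskip\noindent\emph{Step 1: from the sum to an integral.}
Lemma \ref{tail}, applied to $T_{-\sigma}=1-T_\sigma$, shows that $f(a)$ is exponentially small when $\sigma(z-a)\ge cn$. Let $N'=\lfloor bB\rfloor$. The bound applies at $a=B$. It also applies at $a_j$ for $1\le j\le N'$ if $\sigma=1$, and for $j$ between $N'$ and $n$ if $\sigma=-1$, because $a_n/z\to1/(br^{2b})>1$. Up to $\bigO(e^{-cn})$, the sum $S_\sigma$ may therefore be taken over $\min(N,N')<j\le\max(N,N')$.

We apply Lemma \ref{EM} to this sum, taking for $J$ an $\bigO(1)$-neighborhood of the interval between $A$ and $B$. It has length $\bigO(n)$, and $a\ge c\sqrt n$ on $J$. By Lemma \ref{derivatives} and \eqref{stirling}, each of $f'(B)$, $\sup_J|f''|$ and $\int_J|f'''|$ is $\bigO(n^{-1/2})$. Hence
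\begin{equation}\label{step1}
S_\sigma(z,N)=\sigma b\int_B^Af(a)\,da+\sigma E_\beta f(A)+\bigO(n^{-1/2}).
\end{equation}
By \eqref{far}, \eqref{stirling} and Lemma \ref{derivatives}, the values that enter $E_\beta f(A)$ are
\begin{equation}\label{endpoint}
f(A)=-zH(\lambda)+\frac12\log\lambda-D+\bigO(n^{-1/2}),\qquad f'(A)=-\log\lambda+\bigO(n^{-1/2}).
\end{equation}

\smallskip\noindent\emph{Step 2: the integral.}
Between $B$ and $z$ we use Lemma \ref{expansion}(ii). Between $z$ and $A$ we use \eqref{laplace} and Lemma \ref{expansion}(i). We have $da=\sigma\sqrt z\,dx$, and both remainders are $\eps^2$ times an integrable function of $x$, so they contribute $\bigO(z^{-1/2})$. Since $L$ and $L_1$ have Gaussian decay at $-\infty$ and $h_1(x)=\bigO(x^{-3})$, we obtain
\begin{multline}\label{step2}
\sigma\int_B^Af(a)\,da=\sigma\int_z^A\log w(a)\,da+\sqrt z\Big(\int_{-\infty}^0L\,dx+\int_0^{x_*}h\,dx\Big)\\
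+\sigma\Big(\int_{-\infty}^0L_1\,dx+\int_0^\infty h_1\,dx\Big)+\bigO(n^{-1/2}).
\end{multline}
It remains to evaluate the three terms. By \eqref{logw} and $H'(\lambda)=\log\lambda$,
\begin{equation}\label{term1}
\int_z^A\log w(a)\,da=-z^2\widehat H(\lambda)+\frac z2H(\lambda)-\frac z2(\lambda-1)\log(2\pi)-\frac{\log\lambda}{12}+\bigO(n^{-1}).
\end{equation}
For $x=\sqrt2\,y$ we have $L(x)=\log(\frac12\erfc y)$, and so $\int_{-\infty}^0L\,dx+\int_0^\infty(h+\log x)\,dx=\sqrt2\,\mathcal I_1$. By \eqref{hinfty}, $\int_{x_*}^\infty(h+\log x)\,dx=-x_*^{-1}+\bigO(x_*^{-3})$. The second term in \eqref{step2} is therefore
\begin{equation}\label{term2}
\mathcal I_1\sqrt{2z}+\sigma\Big(z(\lambda-1)(1-\log x_*)+\frac1{\lambda-1}\Big)+\bigO(n^{-1}).
\end{equation}
The same substitution gives $2\kappa(y)\,dy=\big(2xL+\frac16(5x^2-2)L'\big)dx=\big(L_1+(x^2L)'\big)dx$. Twice the second integral in the definition of $\mathcal I_2$ thus becomes the integral over $x>0$ of
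\[
L_1+(x^2L)'+\frac{11}6x^3+\frac x2+2x\log(\sqrt{2\pi}\,x)=h_1+\big(x^2(h+\log x)\big)'.
\]
The function $x^2L$ vanishes at $-\infty$ and at $0$. The function $x^2(h+\log x)$ vanishes at $0$ and tends to $-1$ at $+\infty$. Hence
\begin{equation}\label{term3}
\int_{-\infty}^0L_1\,dx+\int_0^\infty h_1\,dx=1+2\,\mathcal I_2.
\end{equation}
Inserting \eqref{endpoint}--\eqref{term3} in \eqref{step1} and using $\log x_*+\frac12\log(2\pi)=D$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{decouple} we may assume that $g=1$. The number $t$ is the logarithmic mean of $u_1$ and $u_2$, that is,
\begin{equation}\label{logmean}
t\log\frac{u_2}{u_1}=2b\delta t=u_2-u_1,
\end{equation}
and so $u_1<t<u_2<1$. Let $N=\lfloor nt-\alpha\rfloor$, $\beta=nt-\alpha-N-\frac12$ and $\lambda_i=t/u_i$. Then $\beta(\lambda_iz_i,N)=\beta$ for $i=1,2$. The $j$-th factor of \eqref{product} is $T_+(a_j,z_1)+T_-(a_j,z_2)$. Writing $R_j=T_-(a_j,z_2)/T_+(a_j,z_1)$, we get
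\[
\log\mathcal P_n=S_+(z_1,N)+S_-(z_2,N)+\Theta,\qquad\Theta=\sum_{j=1}^N\log(1+R_j)+\sum_{j=N+1}^n\log(1+R_j^{-1}).
\]
By Proposition \ref{wall},
\begin{equation}\label{annulus}
\log\mathcal P_n=C_4\sqrt n+W(z_1,\lambda_1,\beta)-W(z_2,\lambda_2,\beta)+\Theta+\bigO(n^{-1/2}).
\end{equation}

We compute the difference of the two $W$'s term by term from \eqref{defW}. We use \eqref{logmean}, $z_i=nu_i/b$, and the values $D_i=\log\big(|t-u_i|\sqrt{2\pi n}/(br_i^b)\big)$ of $D$. The first term contributes
\[
-\frac{n^2}b\Big(\frac{t^2}2\log\frac{u_2}{u_1}-t(u_2-u_1)+\frac{u_2^2-u_1^2}4\Big)=C_1n^2.
\]
The second contributes nothing, because $u_iH(\lambda_i)=t\log(t/u_i)-t+u_i$ does not depend on $i$. The third contributes
\[
np(1-D_1)+nq(1-D_2)=C_2n\log n+C_3n,
\]
since $b(p\log r_1+q\log r_2)=b(u_2\log r_2-u_1\log r_1)-\frac12(u_2-u_1)$. The last three terms contribute
\begin{equation}\label{const}
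\beta(b\delta-\omega)+\frac{bu_1}p+\frac{bu_2}q-2b\delta\,\nu(\beta)=\frac{bu_1}p+\frac{bu_2}q+\frac{1-2b^2}{12}\delta+\frac{\omega^2}{4\delta}-\delta v^2,
\end{equation}
where $v=\beta+\frac\omega{2\delta}$.

We turn to $\Theta$. For $|j-N|\le\sqrt n$, formulas \eqref{far} and \eqref{logmean} give
\[
R_j=e^{2\delta(j+\alpha-nt)}\,\frac pq\,\big(1+\bigO(n^{-1/2})\big)=\xi\,e^{(2(j-N)-1)\delta}\big(1+\bigO(n^{-1/2})\big),\qquad\xi=e^{-2\delta v}.
\]
The variable $X_a$ is stochastically increasing in $a$, so $R_j$ increases with $j$. Each term of $\Theta$ with $|j-N|>\sqrt n$ is therefore $\bigO(e^{-c\sqrt n})$. Since $v$ is bounded, it follows that
\[
\Theta=\log\prod_{m=1}^\infty\big(1+\xi e^{-(2m-1)\delta}\big)\big(1+\xi^{-1}e^{-(2m-1)\delta}\big)+\bigO(n^{-1/2}).
\]
By the Jacobi triple product identity \cite[\S20.5]{NIST}, this product multiplied by $\prod_{m\ge1}(1-e^{-2m\delta})$ equals
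\[
\sum_{m\in\mathbb Z}\xi^me^{-\delta m^2}=e^{\delta v^2}\sum_{m\in\mathbb Z}e^{-\delta(m+v)^2}=e^{\delta v^2}\sqrt{\frac\pi\delta}\;\theta\Big(v\,\Big|\,\frac{\pi i}\delta\Big),
\]
where the last step is Poisson summation. As $\theta$ has period $1$ in $v$, we have $\log\theta(v|\frac{\pi i}\delta)=\mathcal F_n$. Thus the sum of \eqref{const} and $\Theta$ is $C_6+\mathcal F_n+\bigO(n^{-1/2})$, and the theorem follows from \eqref{annulus}.
\end{proof}

\section{Proof of Theorem \ref{thm2}: the case $r_{2g}=+\infty$}\label{sec4}

Here and in the next section we put $\beta_0=-\alpha-\frac12$. Then
\begin{equation}\label{beta0}
\beta(N/b,N)=\beta_0\ \text{ for all }N,\qquad\frac12+\frac{\beta_0}b=\mu,\qquad\nu(\beta_0)=\nu_0.
\end{equation}
By Lemma \ref{decouple} and Theorem \ref{thm1}, it is enough to treat the single hole $|\zeta|\ge r$. Let $z=nr^{2b}$ and $u=br^{2b}<1$. By \eqref{product}, $\log\mathcal P_n(r,+\infty)=S_+(z,n)$. Proposition \ref{wall} with $N=n$, $\lambda=1/u$ and $\beta=\beta_0$ gives
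\begin{multline*}
\log\mathcal P_n(r,+\infty)=\frac{u^2-4u+3+2\log u}{4b}n^2+\mu(u-1-\log u)n+(1-u)(1-D)n\\
+b\,\mathcal I_1\sqrt{2z}+\beta_0D+\frac{bu}{1-u}+\nu_0\log u+b+2b\,\mathcal I_2+\bigO(n^{-1/2}),
\end{multline*}
where $D=\frac12\log n+\log(1-u)-\log\frac{br^b}{\sqrt{2\pi}}$. This is $\mathcal U_n(r)+\bigO(n^{-1/2})$. To read off $C_3$, use $\log\frac{br^b}{\sqrt{2\pi}}=\frac12\log u+\frac12\log\frac b{2\pi}$. In the constant term, the coefficients of $\log b$ and $\log r$ are $\nu_0-\beta_0$ and $b(2\nu_0-\beta_0)$, which are the values stated in $C_6$.\qed

\section{Proof of Theorem \ref{thm3}: the case $r_1=0$}\label{sec5}

We first show that \eqref{defG} holds, with error $\bigO(N^{-1})$. By Lemma \ref{EM} with $f=\log\Gamma$ and by \eqref{stirling}, the quantity
\[
\sum_{j=1}^N\log\Gamma(a_j)-\Big[b\int_1^{N/b}\log\Gamma(a)\,da+(E_{\beta_0}\log\Gamma)(N/b)\Big]
\]
changes by $\bigO(N^{-1})$ when $N$ is replaced by any $N'>N$. It therefore converges at this rate. By \eqref{stirling} and \eqref{beta0}, the bracket is the sum of the first four terms on the right of \eqref{defG}, a constant, and $\bigO(N^{-1})$. This proves the assertion.

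By Lemma \ref{decouple} and Theorem \ref{thm1}, it is enough to treat the single hole $|\zeta|\le r$. Let
\[
z=nr^{2b},\qquad N=\lfloor\sqrt n\rfloor,\qquad\lambda=\frac N{bz}.
\]
By \eqref{product}, $\log\mathcal P_n(0,r)=S_0+S_-(z,N)$, where $S_0=\sum_{j=1}^N\log T_-(a_j,z)$. For $j\le N$, formula \eqref{far} gives
\[
\log T_-(a_j,z)=(a_j-1)\log z-z+\frac{a_j}z-\log\Gamma(a_j)+\bigO(n^{-1}).
\]
We sum over $j$, using $\sum_{j=1}^Na_j=\frac{N^2}{2b}-\frac{\beta_0N}b$, formula \eqref{defG}, and $\log\frac Nb=\log\lambda+\log z$. The result is $S_0=\Omega-\mathcal G(b,\alpha)+\bigO(n^{-1/2})$, where
\[
\Omega=-\frac{N^2}{2b}\Big(\log\lambda-\frac32\Big)-Nz+\mu N(\log\lambda-1)-\frac N2\log(2\pi z)+\frac{N^2}{2bz}-\nu_0\log N.
\]
The same terms appear in \eqref{defW}. Indeed, $\lambda=\bigO(n^{-1/2})$, $D=\frac12\log(2\pi z)+\log(1-\lambda)$ and $(\lambda-1)(1-\log(1-\lambda))=-1+\frac{\lambda^2}2+\bigO(\lambda^3)$, so that
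\[
W(z,\lambda,\beta_0)=\Omega+\frac{bz^2}4+(\mu-1)bz+\frac{bz+\beta_0}2\log(2\pi z)-b+\nu_0\log(bz)+\bigO(n^{-1/2}).
\]
We now apply Proposition \ref{wall} to $S_-(z,N)$. The term $\Omega$ cancels, and we are left with
\begin{multline*}
\log\mathcal P_n(0,r)=-\frac{bz^2}4+\Big(\alpha+\frac{b+1}2\Big)z-\frac{bz+\beta_0}2\log(2\pi z)+b\,\mathcal I_1\sqrt{2z}\\
-\nu_0\log(bz)-\mathcal G(b,\alpha)-2b\,\mathcal I_2+\bigO(n^{-1/2}).
\end{multline*}
Since $z=nr^{2b}$, this is $\mathcal D_n(r)+\bigO(n^{-1/2})$.\qed

\section{Proof of Theorem \ref{thm4}: the case $r_1=0$ and $r_{2g}=+\infty$}

By Lemma \ref{decouple}, $\log\mathcal P_n$ is, up to $\bigO(e^{-cn})$, the sum of the contributions of one disk, $g-2$ annuli in the bulk and one unbounded annulus. These are given by the case $g=1$ of Theorems \ref{thm3}, \ref{thm1} and \ref{thm2}, respectively.\qed

\end{document}
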